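\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\M{{\cal M}}
\def\K{{\cal K}}
\def\A{{\cal A}}
\def\q{{\bf q}}
\def\bj{{\bf j}}
\def\bP{{\bf P}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\begin{center}
{\Large\bf Exact supersymmetry-breaking vacua of five-dimensional $M$-theory:\\[1mm]
twists without isometries and twists with flux}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Scherk-Schwarz breaking along the Ho\v{r}ava-Witten interval gives a no-scale vacuum with a fixed dilaton. Its derivation uses a special isometry and neglects the four-form flux. We remove each of these restrictions in turn, in classical 5-d supergravity and to all orders in the twist.

Without flux, we treat an arbitrary hypermultiplet geometry. Each boundary selects a K\"ahler submanifold, and the vacua are the intersection points of the two. They have zero cosmological constant, and generically they break supersymmetry and fix the dilaton and all complex structure moduli. We give their complete spectrum.

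With flux, we treat the universal hypermultiplet and a factorized intersection form, and find all vacua with rotated boundaries. Twisting only one boundary leaves no vacuum. Twisting both equally gives an explicit warped solution with broken supersymmetry, a fixed mean dilaton and zero cosmological constant, which is an absolute minimum of the potential.
\end{abstract}

\section{Introduction}

On a Calabi-Yau (CY) manifold, the strongly coupled $E_8\times E_8$ heterotic string \cite{HW} is described over a range of energies by a 5-d supergravity on an interval \cite{LOSW}. Supersymmetry can then be broken by a Scherk-Schwarz twist \cite{SS} along the interval. Dudas and Grojean \cite{DG} used the $SU(2)$ R-symmetry of the universal hypermultiplet and obtained
\be
\K=-\ln(S+\bar S)-3\ln(T+\bar T)\ ,\qquad W=m(1+S)\ ,
\label{DG}
\ee
whose vacuum has $S=1$ and zero cosmological constant. This was extended in \cite{Dudas} to orbifold models with complex structure moduli. The relation to gaugino condensation \cite{Horava} was studied in \cite{AQ,Dudas}, and twists on a circle for general CY manifolds in \cite{LPV}. A recent review is \cite{Benakli}.

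The result (\ref{DG}) rests on two assumptions. The first is that the R-symmetry acts as an isometry. For a generic CY manifold this fails already at tree level \cite{dWVV}. For the universal hypermultiplet it fails at one loop \cite{AMTV}, where only the Heisenberg group and an $O(2)$ survive \cite{CST}.

The second is that the flux required by the modified Bianchi identity can be ignored. It was expected in \cite{Dudas} that the flux would not change the picture qualitatively, but later work pointed the other way. In pure gauged supergravity, locally supersymmetric boundary conditions cannot break supersymmetry in the flat Randall-Sundrum background \cite{BB}. In the Ho\v{r}ava-Witten model, the gauging and the boundary terms break the $SU(2)$ used in (\ref{DG}), as was stressed in \cite{LM}. Condensates and superpotentials have instead been studied on the supersymmetric warped background \cite{Krause,PCS,AM}. We know of no exact flat solution containing both the flux and the twist.

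We replace the twist by a pair of misaligned boundary conditions. For free fields this point of view is well established \cite{BFZ,Gersdorff}. In section 2 we give its non-linear form. A boundary is described by a K\"ahler submanifold of the hypermultiplet space, and no isometry is needed. This is the supergravity analogue of the holomorphic Lagrangian boundary conditions of rigid theories \cite{KRS}.

Section 3 contains the main results. Without flux we find all vacua and their spectrum for any hypermultiplet metric, so that quantum corrections to this metric are covered. For the universal hypermultiplet, every holomorphic function $W(S)$ defines a boundary, and on an interval of length $L$ the equations
\be
D_SW=0\ ,\qquad m_{3/2}={1\over L}\arctan{|W|\over\sqrt{S+\bar S}}
\ee
are exact. With flux, we solve the coupled equations in a class of models which contains the $Z_{12}$ truncation of \cite{DG}. There the vacuum of (\ref{DG}) survives if and only if the twist is shared equally between the two boundaries.

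Section 4 discusses the gauge coupling, the gravitino mass and the one-loop vacuum energy. The limits of our analysis are collected in the conclusions.

\section{The five-dimensional theory and its boundaries}

We use the standard matter-coupled 5-d supergravity \cite{CD,LOSW} on $0\le y\le L$, in 5-d Planck units, with the boundary gauge and matter fields set to zero. The two boundaries are labelled $0$ and $\pi$.

The K\"ahler moduli $b^I(\rho^x)$ obey ${\cal N}(b)=1$, where ${\cal N}$ is the cubic intersection form, and have the metric $-{1\over2}\partial_I\partial_J\ln{\cal N}\,db^Idb^J$. The scalars $\phi$ of the $n=h_{(2,1)}+1$ hypermultiplets span a quaternionic K\"ahler manifold $\M$ with complex structures $J^r$. For a unit $SU(2)$ vector $q$ we write $J_q=q^rJ^r$ and $\q=q^r\sigma^r$.

The flux $\alpha_I$ gauges the shift of the universal axion by the vector $\alpha_I\A^I$. We call $k$ the generator of this shift multiplied by $\alpha_Ib^I$, and $P^r$ its moment map, $\nabla P^r=J^rk$. Omitting the Maxwell, Chern-Simons and Gibbons-Hawking terms, the bosonic action is
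\be
{\cal S}=\int d^5x\sqrt{-g}\left({1\over2}{\cal R}-{1\over2}|\partial\rho|^2-{1\over2}|D\phi|^2-U\right)
+\left[\int d^4x\sqrt{-g}\;\tau\right]_0^L ,
\label{action}
\ee
\be
U={1\over2}|k|^2+{1\over2}|\partial_xP|^2-{2\over3}|P|^2\ .
\label{U}
\ee
The tension $\tau$ is determined below. Up to terms with field strengths or fermions,
\begin{align}
\delta\psi_M&=D_M\epsilon+{1\over6}\gamma_M\bP\epsilon\ ,\qquad
\delta\lambda^x\propto(\gamma^M\partial_M\rho^x-\partial^x\bP)\epsilon\ ,\nonumber\\
\delta\zeta&\propto\left(f(D_M\phi)\gamma^M-if(k)\right)\epsilon\ .
\label{susy}
\end{align}
Here the quaternionic vielbein $f(Y)$ is a $2n\times2$ matrix, with $f(J_qY)=if(Y)\q$. The signs are those for which $\gamma_5\epsilon=\q\epsilon$, $q=P/|P|$, gives the usual domain wall equation $\partial_y\phi=\nabla|P|$.

\medskip
{\bf a.} {\it Walls}.
We call {\it wall} an immersed submanifold $N\subset\M$ of real dimension $2n$, together with a unit vector $q$ defined along it, such that
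\be
\nabla q=0\ \ \mbox{along } N\ ,\qquad J_q\,TN=TN\ ,\qquad J_{q'}\,TN=TN^\perp\ \ \mbox{for } q'\perp q\ .
\label{wall}
\ee
In particular $N$ is K\"ahler. The fixed locus of the Ho\v{r}ava-Witten $Z_2$ is a wall. A Scherk-Schwarz compactification uses this wall at one end and its image under an isometry at the other.

There are many more walls than isometries. The pairs (point of $\M$, unit vector $q$) form the twistor space, a complex manifold of dimension $2n+1$ whose horizontal distribution is a holomorphic contact structure \cite{Salamon}. Walls are the projections of its holomorphic Legendrian submanifolds \cite{AlMa}. Near a given wall, Darboux's theorem gives coordinates in which the contact form is $dp_0-p_ad\Phi^a$ and the wall is $p_0=p_a=0$. Any holomorphic function $W(\Phi)$ then defines locally another wall,
\be
p_0=W(\Phi)\ ,\qquad p_a=\partial_aW(\Phi)\ .
\label{legendre}
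\ee

Let $\Pi$ be the reflection equal to $+1$ on $TN$ and $-1$ on $TN^\perp$. By (\ref{wall}), $\Pi J_q$ commutes with all the $J^r$ and squares to $-1$, so it belongs to $Sp(n)$. There is therefore a hermitian matrix $\bj$ acting on the hyperini such that
\be
f(\Pi Y)=\bj\,f(Y)\,\q\ ,\qquad \bj^2=1\ .
\label{Pi}
\ee
The reflection $\Pi$ is defined only along $N$. It need not extend to an isometry.

\medskip
{\bf b.} {\it Boundary conditions}.
Given a wall, we impose at the corresponding end of the interval
\be
\phi\in N\ ,\quad \A^I_\mu=0\ ,\quad
\gamma_5(\epsilon,\psi_\mu)=\q\,(\epsilon,\psi_\mu)\ ,\quad
\gamma_5(\psi_5,\lambda)=-\q\,(\psi_5,\lambda)\ ,\quad
\gamma_5\zeta=-\bj\,\zeta\ ,
\label{dirichlet}
\ee
and we take
\be
\tau=q\cdot P\ .
\label{tension}
\ee
In pure gauged supergravity (\ref{tension}) is the known detuned tension \cite{BB,LM}. The gauge parameter vanishes on the boundary, so $N$ does not have to be invariant under $k$.

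Since $q$ is parallel, the gradient of $\tau$ along $N$ is $(J_qk)^T$, where $T$ denotes the component tangent to $N$. Varying (\ref{action}) therefore gives
\be
K_{\mu\nu}=-{\tau\over3}g_{\mu\nu}\ ,\qquad
\partial_y\rho^x=\partial^x\tau\ ,\qquad
(D_y\phi-J_qk)^T=0\ ,
\label{neumann}
\ee
with $K_{\mu\nu}={1\over2}\partial_yg_{\mu\nu}$.

Let us check local supersymmetry. We work to lowest order in the fermions, which suffices for bosonic solutions and their spectra. Using (\ref{Pi}), the parts of (\ref{susy}) which violate the projections (\ref{dirichlet}) are
\begin{align}
\delta\psi_\mu:&\quad {1\over2}\left(K_{\mu\nu}+{\tau\over3}g_{\mu\nu}\right)\gamma^\nu\gamma_5\epsilon
+{1\over2}(D_\mu\q)\gamma_5\epsilon\ ,\nonumber\\
\delta\lambda^x:&\quad(\partial_y\rho^x-\partial^x\tau)\gamma_5\epsilon\ ,\\
\delta\zeta:&\quad f\big((D_y\phi-J_qk)^T\big)\gamma_5\epsilon+f\big((D_\mu\phi)^\perp\big)\gamma^\mu\epsilon\ .\nonumber
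\end{align}
They vanish by (\ref{wall}), (\ref{dirichlet}) and (\ref{neumann}). Among the omitted terms, those with $F_{\mu5}$ respect the projections and those with $F_{\mu\nu}$ vanish. The projections make $\delta\phi\propto\bar\epsilon f\zeta$ tangent to $N$ and give $\delta\A_\mu^I=0$. The condition on $\psi_5$ only restricts the normal derivative of $\epsilon$.

The action is invariant as well. The Chern-Simons surface term vanishes with $\A_\mu$. Every other surface term in $\delta{\cal S}$ contains one fermion and either $D_\mu\epsilon$, or $\epsilon$ multiplied by one of $\partial\rho$, $D\phi$, $K_{\mu\nu}$, $F$, $k$, $P$, $\partial_xP$. At a given boundary point, the projections (\ref{dirichlet}) and $\Pi$ define a parity. The surface term is odd under it, provided we count $k^T$, $\tau$, $\partial_x\tau$ as odd and the other components of $k$, $P$, $\partial_xP$ as even. The boundary conditions thus reduce it to terms linear in $k^T$, $\tau$ and $\partial_x\tau$, with model-independent coefficients. Neither the curvature of $\M$ nor the extrinsic curvature of $N$ appears. The expression is therefore the same as on an orbifold plane, where it is known to vanish \cite{FLP,MOS}.

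Any supersymmetry breaking found below is consequently spontaneous.

\medskip
{\bf c.} {\it The universal hypermultiplet}.
For $n=1$ at tree level, $\M=SU(2,1)/U(2)$, with complex coordinates $(\Sigma,\xi)$ and CY volume $V=\Re\Sigma-|\xi|^2$. The metric is
\be
{1\over2}ds^2=|e^1|^2+|e^2|^2\ ,\qquad
e^1={d\Sigma-2\bar\xi d\xi\over2V}\equiv{dV+i\eta\over2V}\ ,\qquad
e^2={d\xi\over\sqrt V}\ .
\label{UH}
\ee
On $\mathbb{C}^3$ take the form $\langle x,x'\rangle=-\bar x_0x'_1-\bar x_1x'_0+\bar x_2x'_2$. A point of $\M$ is the line through $X=(1,\bar\Sigma,\sqrt2\,\bar\xi)$, with $\langle X,X\rangle=-2V$, and the tangent space is ${\rm Hom}(X,X^\perp)$.

The R-symmetry acts on $X^\perp$ as on a doublet. A unit vector $q$ is thus a line $v\subset X^\perp$, and two lines at an angle $\beta$ give unit vectors at an angle $2\beta$. If $u$ is the line orthogonal to $X$ and $v$, then $J_q$ acts as $-i$ on $v$ and as $+i$ on $u$. The moment map is \cite{LOSW}
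\be
P={\alpha_Ib^I\over2V}\,\hat q\ ,
\label{P}
\ee
where $\hat q$ corresponds to the tangent line $e^2=0$.

All the walls we need can be written explicitly, by a construction known from the theory of harmonic maps \cite{EW}. For a holomorphic function $W(S)$, set
\be
v=(1,-S,W)\ ,\qquad X\propto\langle v,v'\rangle\,v-\langle v,v\rangle\,v'\ ,
\ee
where the prime is $d/dS$. In coordinates, and wherever $V>0$,
\be
\sqrt2\,\bar\xi={W-(S+\bar S)W'\over1+\bar WW'}\ ,\qquad
\bar\Sigma=\bar S+\sqrt2\,\bar W\bar\xi\ .
\label{NW}
\ee
To verify (\ref{wall}), note that $v'$ lies in the span of $v$ and $X$. Hence $\langle u,dv\rangle=0$, which is $\nabla q=0$. Moreover $\langle v,dX\rangle=-\langle dv,X\rangle$ is a non-zero multiple of $d\bar S$, while $\langle u,dX\rangle$ is a multiple of $dS$. The tangent plane is thus invariant under $J_q$, and for $n=1$ the last condition in (\ref{wall}) follows.

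The choice $W=0$ gives the Ho\v{r}ava-Witten wall $\xi=0$. A linear function gives
\be
W=w+mS\ :\qquad \sqrt2\,\bar\xi=w-m\bar\Sigma\ .
\label{linear}
\ee
For $w=m$ real this reads $z_2=\sqrt2\,m\,z_1$ in the variables $z_1=(1-\Sigma)/(1+\Sigma)$, $z_2=2\xi/(1+\Sigma)$ of \cite{DG}. It is precisely their twist, through the angle $\arctan(\sqrt2\,m)$.

\section{Spontaneous supersymmetry breaking by two walls}

We look for all solutions with maximal 4-d symmetry,
\be
ds^2=e^{2A(y)}ds_4^2+dy^2\ ,\qquad {\cal R}^{(4)}_{\mu\nu}=\Lambda g^{(4)}_{\mu\nu}\ ,
\ee
the scalars and $\A_y^I$ depending only on $y$. A prime on a field now denotes $d/dy$. The Einstein equations are
\begin{align}
3A''+6A'^2+{1\over2}|\rho'|^2+{1\over2}|D_y\phi|^2+U&=\Lambda e^{-2A}\ ,\label{H}\\
A''+4A'^2+{2\over3}U&=\Lambda e^{-2A}\ ,\label{E}
\end{align}
with $A'=-\tau/3$ at both ends.

Equation (\ref{H}) also has an off-shell meaning. It is the Hamiltonian constraint for a configuration momentarily at rest, whose 3-d slices have curvature $\Lambda/3$. It therefore assigns a 4-d potential energy $\Lambda M_{Pl}^2$ to arbitrary scalar profiles, as in \cite{GM}. This is what we call the potential. It involves no Kaluza-Klein truncation.

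We consider two cases:
\begin{enumerate}
\item $\alpha_I=0$, with arbitrary $\M$, ${\cal N}$ and walls;
\item $\alpha_I\ne0$, with the universal hypermultiplet, a factorized ${\cal N}$ and the walls (\ref{linear}).
\end{enumerate}

{\bf a.} {\it Vanishing flux}.

{\bf i.} {\it Vacua and spectrum}.
Here $U=\tau=0$. Integrating (\ref{H}) gives
\be
\Lambda\int e^{-2A}dy=\int\left(6A'^2+{1\over2}|\rho'|^2+{1\over2}|\phi'|^2\right)dy\ ,
\label{pos0}
\ee
so the potential is non-negative. Equation (\ref{E}) reads $(e^{4A}A')'=\Lambda e^{2A}$, and its integral forces $\Lambda=0$. By (\ref{pos0}), $A$ and all scalars are then constant. Conversely, constant fields solve all the equations as soon as $\phi$ lies on both walls. Hence {\it the vacua are exactly the points of $N_0\cap N_\pi$, and they are all flat}. The length $L$, the $b^I$ and the Wilson lines are arbitrary, and form the $h_{(1,1)}$ moduli $T^I$.

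At an intersection point, let $2\theta$ be the angle between $q_0$ and $q_\pi$, so that $\q_\pi\q_0$ has eigenvalues $e^{\pm2i\theta}$. The matrix $\bj_\pi\bj_0$ belongs to $Sp(n)$ and has eigenvalues $e^{\pm2i\chi_a}$, $a=1,\dots,n$. We take all these angles in $[0,\pi/2]$.

The fluctuations are free massless 5-d fields. Since $\phi'=0$, the extrinsic curvature of the walls drops out of the linearized boundary conditions. These are then reflections by constant matrices. Reflecting at both ends extends each field to the real line, with a monodromy over the distance $2L$. The monodromy is $\q_\pi\q_0$ for the gravitini and gaugini, $\bj_\pi\bj_0$ for the hyperini and, by (\ref{Pi}), their tensor product for the hyperscalars. The masses are, with $\ell\in\mathbb{Z}$,
\be
m_\psi=m_\lambda={|\theta+\pi\ell|\over L}\ ,\qquad
m_\zeta={|\chi_a+\pi\ell|\over L}\ ,\qquad
m_\phi={|\theta\pm\chi_a+\pi\ell|\over L}\ .
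\label{spectrum}
\ee
The bosons of the gravity and vector multiplets keep their untwisted spectrum.

Supersymmetry is broken if and only if $\theta\neq0$. The massless hyperscalars span $TN_0\cap TN_\pi$, so they are absent exactly when the intersection is transverse, that is when $\chi_a\neq\theta$ for all $a$. A transverse intersection persists under small deformations. Small corrections to the quaternionic metric and to the walls which maintain (\ref{wall}) therefore displace the vacuum, but they neither remove it nor generate a cosmological constant.

\medskip
{\bf ii.} {\it The universal hypermultiplet}.
Take for $N_0$ the wall $\xi=0$ and for $N_\pi$ the wall (\ref{NW}). They meet where $\Sigma=S$ and
\be
W-(S+\bar S)W'=0\ .
\label{DW}
\ee
This is the 4-d equation $D_SW=0$, with no correction of higher order in $W$. Let $s=\Re S$. The angle $\theta$ is the one between the lines $(1,-S,0)$ and $(1,-S,W)$, so $\tan\theta=|W|/\sqrt{2s}$.

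To find $\chi$, rotate the phase of $\xi$ so that $W\geq0$ at the intersection, and put $\delta=dS/2s$ and $\kappa=(2s)^{3/2}W''$. Differentiating (\ref{NW}) gives the tangent plane of $N_\pi$,
\be
\begin{pmatrix}\bar e^1\\ \bar e^2\end{pmatrix}
=\cos\theta\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}
\begin{pmatrix}\bar\delta\\-\kappa\delta\end{pmatrix}.
\ee
The matrix is an R-symmetry rotation. The last vector comes from the plane $(\bar\delta,0)$ of $N_0$ by the map $(x_1,x_2)\to(x_1,x_2)+\kappa(\bar x_2,-\bar x_1)$. This map commutes with the R-symmetry and is, up to scale, an $Sp(1)$ rotation by $\arctan|\kappa|$. Thus
\be
\tan\theta={|W|\over\sqrt{2s}}\ ,\qquad \tan\chi=(2s)^{3/2}|W''|\ .
\label{angles}
\ee
For $W=m(1+S)$ we recover $S=1$, a massless dilatino, and two scalars degenerate with the gravitino, in agreement with \cite{DG,Dudas}.

\medskip
{\bf iii.} {\it An arbitrary Calabi-Yau manifold}.
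Let $\M$ and $N_0$ be arbitrary. At any point of $N_0$, choose any $q_\pi$ and $\bj_\pi$. They define a Lagrangian subspace of the contact hyperplane, and by Darboux's theorem it is tangent to a Legendrian submanifold. So there are walls which fix all $2n$ real moduli at any prescribed point, with any prescribed angles $\chi_a\ne\theta$.

The link with 4-d superpotentials is as follows. Consider the wall (\ref{legendre}) generated by $\varepsilon W$. To first order in $\varepsilon$, it differs from $N_0$ by a tilt $\delta q$ and a normal displacement $\nu$.

The tilt is the contact form evaluated on the deformation. It is $\varepsilon W$, viewed as a holomorphic section of the line bundle $q^\perp$ over $N_0$. The $SU(2)$ curvature $R^r$ is proportional to the two-form of $J^r$, so the curvature of $q^\perp$ is proportional to the K\"ahler form of $N_0$. The norm of the section is thus $e^{\K_0/2}|W|$ and its covariant derivative is $D_aW=\partial_aW+W\partial_a\K_0$, where $\K_0$ is the K\"ahler potential of $N_0$. The numerical factors do not depend on $\M$, and are fixed by (\ref{DW}) and (\ref{angles}).

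Linearizing $\nabla q=0$ gives $\nabla_Y\delta q\propto R(\nu,Y)\times q$ for $Y$ tangent to $N_0$. By the last condition in (\ref{wall}), the right-hand side pairs normal and tangent vectors non-degenerately. Hence $\nu=\varepsilon\,{\cal I}(DW)$, with ${\cal I}$ an invertible real linear map, and the two walls meet where
\be
D_aW+O(\varepsilon)=0\ ,\qquad \theta=\varepsilon\,e^{\K_0/2}|W|+O(\varepsilon^2)\ .
\ee
By the implicit function theorem, {\it every solution of $D_aW=0$ with invertible real Jacobian lifts, for small $\varepsilon>0$, to an exact flat 5-d vacuum with no massless hyperscalar}.

For instance, at tree level $\K_0=-\ln(S+\bar S)-\ln\big(i\int\Omega\wedge\bar\Omega\big)$. For any CY manifold, any complex structure $z_*$ and any $s_*>0$, take
\be
W=(s_*+S)\int\Omega(z)\wedge\overline{\Omega(z_*)}\ .
\label{anyCY}
\ee
The first and second covariant derivatives of $\Omega$ have types $(2,1)$ and $(1,2)$. At $(s_*,z_*)$ we therefore have $D_aW=D_aD_bW=0$ and $W\neq0$. The Jacobian reduces to $\partial_{\bar b}D_aW=W\partial_a\partial_{\bar b}\K_0$, which is invertible. So (\ref{anyCY}) extends the vacuum of (\ref{DG}) to every CY manifold.

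\medskip
{\bf b.} {\it Non-vanishing flux}.

We now keep only the hypermultiplet (\ref{UH}) and assume
\be
{\cal N}=b\;Q(b^2,\dots,b^{h_{(1,1)}})\ ,\qquad \alpha_Ib^I=\alpha\,b\ ,\qquad b\equiv b^1\ ,\quad \alpha\neq0\ ,
\label{class}
\ee
with $Q$ quadratic. An example is the $Z_{12}$ truncation of \cite{DG}, where ${\cal N}=b^1b^2b^3$ and $h_{(2,1)}=0$, with flux through one of the three four-cycles.

Writing the other moduli as $b^{-1/2}\vartheta$ with $Q(\vartheta)=1$, we find $|d\rho|^2={3\over4}(d\ln b)^2+|d\vartheta|^2$. Then $|\partial_xP|^2={4\over3}|P|^2$, and the last two terms of (\ref{U}) cancel, as in the flat gaugings of \cite{GST}. There remains
\be
U={\alpha^2b^2\over4V^2}\ ,
\ee
where from now on $b^2$ is the square of $b$.

\medskip
{\bf i.} {\it The tension of a rotated wall}.
Along the wall (\ref{linear}),
\be
e^1={1+\sqrt2\,\bar m\bar\xi\over2V}\,d\Sigma\ ,\qquad e^2=-{\bar m\over\sqrt{2V}}\,d\Sigma\ .
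\label{tangent}
\ee
The equation of the wall implies $|1+\sqrt2\,\bar m\bar\xi|^2+2V|m|^2=1+2\Re(\bar mw)$. The tangent line, which here is the line $v$, thus makes an angle $\beta$ with the line $e^2=0$, where
\be
\sin^2\beta=c\,V\ ,\qquad c={2|m|^2\over1+2\Re(\bar mw)}\ .
\label{c}
\ee
From (\ref{tension}) and (\ref{P}) we get
\be
\tau={\alpha b\over2V}\cos2\beta=\alpha b\left({1\over2V}-c\right).
\label{tau}
\ee
Rotating the wall therefore shifts $\tau/b$ by a constant.

The number $c$ measures the twist in an invariant way. The wall is the set $\langle u,X\rangle=0$ with $\bar u=(-m,w,1)$, and $c=2|u_0|^2/\langle u,u\rangle$. The Heisenberg group acts transitively on the vectors of given norm with $u_0=1$, and also on the walls $\xi={\rm const}$, which have $c=0$. Two walls thus have the same $c$ exactly when they are related by a Heisenberg transformation. These transformations commute with the gauged shift, so the equality $c_0=c_\pi$ says that the two walls are images of each other under a symmetry of the gauged theory.

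\medskip
{\bf ii.} {\it The potential and the vacua}.
Define $B=4A+\ln b$ and a coordinate $r$ by $dr=b\,dy$, with a dot for $d/dr$. Let $\eta_r$ be the gauge-covariant component of $\eta$ along $r$. Divide (\ref{H}) by $b$ and integrate $A''$ by parts, using (\ref{tau}) and
\be
6A'^2+3A'(\ln b)'+{3\over8}(\ln b)'^2={3\over8}B'^2\ .
\ee
The result is
\be
\Lambda\int{e^{-2A}\over b}\,dy=
\int dr\left({3\over8}\dot B^2+{1\over2}|\dot\vartheta|^2+{(\dot V+\alpha)^2+\eta_r^2\over4V^2}+{|\dot\xi|^2\over V}\right)
+\alpha(c_\pi-c_0)\ .
\label{pos}
\ee
{\it For $c_0=c_\pi$ the potential is a sum of squares}, to all orders in the flux and in the twist.

We now solve the field equations for arbitrary $c_0$ and $c_\pi$. The equation for $b$ is $(e^{4A}(\ln b)')'={8\over3}e^{4A}U$, with $(\ln b)'={4\over3}\tau$ at the ends. Combining it with (\ref{E}),
\be
(e^{4A}B')'=4\Lambda e^{2A}\ ,\qquad B'(0)=B'(L)=0\ .
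\ee
So $\Lambda=0$ and $b=b_0e^{-4A}$, with $b_0$ constant. The fields $\vartheta$ follow a geodesic with zero initial velocity and are constant. The equation for $\A_y$ sets $\eta_r=0$. The equation for $\xi$ then says that $\dot\xi/V$ is constant. The Einstein equations and the equation for $V$ become
\be
\dot V^2+4V|\dot\xi|^2=\alpha^2\ ,\qquad
\ddot A=-{\alpha^2\over6V^2}\ ,\qquad
{d\over dr}{\dot V\over V}=-{2|\dot\xi|^2\over V}-{\alpha^2\over V^2}\ .
\label{bulk}
\ee
Consider ${\cal Q}=3\dot A-\dot V/2V$. From (\ref{bulk}) and (\ref{tau}),
\be
\dot{\cal Q}={|\dot\xi|^2\over V}\ ,\qquad
{\cal Q}=\alpha c_i-{\alpha+\dot V\over2V}\quad\mbox{at the end } i\ .
\label{Q}
\ee

The last boundary condition says that $D_y\phi$ has the same tangential part as the gradient of $\tau$. By (\ref{tau}), the vector $Z$ with components $e^1=(\dot V+\alpha)/2V$, $e^2=\dot\xi/\sqrt V$ must be normal to the wall. According to (\ref{c}), a normal vector has $|e^1|^2=cV(|e^1|^2+|e^2|^2)$. The first equation (\ref{bulk}) gives $|e^1|^2+|e^2|^2=\alpha(\alpha+\dot V)/2V^2$. At each end, therefore, either $Z=0$, or $\alpha+\dot V=2\alpha c_iV$, which means ${\cal Q}=0$.

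If $\dot\xi\neq0$, then $Z\neq0$ everywhere and ${\cal Q}$ vanishes at both ends. This contradicts $\dot{\cal Q}>0$. So $\xi$ and ${\cal Q}$ are constant, and $\dot V=\pm\alpha$.

For $\dot V=+\alpha$ we need $c_iV=1$ at both ends. Then $q_0=q_\pi=-\hat q$ and ${\cal Q}=0$, which is the usual supersymmetric domain wall with the opposite orientation.

For $\dot V=-\alpha$ we have $Z=0$, and (\ref{Q}) requires $c_0=c_\pi\equiv c$. Integrating ${\cal Q}=\alpha c$, we obtain
\be
V=V_0-\alpha r\ ,\qquad e^{6A}=V\,e^{-2cV}\ ,\qquad b=b_0\,e^{-4A}\ ,\qquad \xi={\rm const}\ .
\label{solution}
\ee
This satisfies (\ref{bulk}) and all of (\ref{neumann}). It remains to put its end points on the walls,
\be
\sqrt2\,\bar\xi=w_0-m_0\bar\Sigma_0=w_\pi-m_\pi\bar\Sigma_\pi\ ,\qquad \Sigma_\pi=\Sigma_0-\alpha T\ ,
\label{ends}
\ee
where $\Re T=\int b\,dy$ and $\Im T$ is the Wilson line.

We have shown that, {\it apart from the supersymmetric domain wall, a vacuum requires $c_0=c_\pi$, and the vacua are then given by (\ref{solution}) and (\ref{ends})}. By (\ref{pos}) they are absolute minima of the potential. If one wall is left untwisted and the other has $m\neq0$, there is no maximally symmetric solution at all.

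\medskip
{\bf iii.} {\it Supersymmetry breaking and the dilaton}.
On a flat slicing, the operator in $\delta\psi_\mu$ is $\partial_\mu+{1\over2}\gamma_\mu(A'\gamma_5+\bP/3)$. The commutator of two such operators is
\be
{1\over2}\gamma_{\mu\nu}\left({|P|^2\over9}-A'^2\right)={\alpha^2b^2\over18V}\,c\,(1-cV)\,\gamma_{\mu\nu}\ .
\ee
Since $V$ is not constant, there is no Killing spinor when $c>0$. Unlike in case {\bf a}, the breaking is visible locally in the bulk. For $c=0$, (\ref{solution}) is the supersymmetric solution of \cite{LOSW}.

The simplest example has opposite twists on the two boundaries,
\be
W_\pi=-W_0={m\over2}(s_*+S)\ ,\qquad c={m^2\over2+m^2s_*}\ ,
\label{sym}
\ee
with $m,s_*>0$. The two walls are exchanged by $\xi\to-\xi$. Equations (\ref{ends}) give
\be
{\Sigma_0+\Sigma_\pi\over2}=s_*\ ,\qquad
\xi={m\alpha T\over4\sqrt2}\ ,\qquad
V=s_*+\alpha\left({\Re T\over2}-r\right)-{m^2\alpha^2|T|^2\over32}\ .
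\label{vac}
\ee
The mean dilaton is fixed at exactly $s_*$. The modulus $T$ is free in the region where $\Re T>0$ and $V>0$ at both ends. So are $b_0$, $\vartheta$ and the other Wilson lines. For $s_*=1$ this is the vacuum of (\ref{DG}), with the flux and its full back-reaction included.

There is a simple 4-d check. For ${\cal N}=b^1b^2b^3$, the warped K\"ahler potential computed in \cite{PCS} can be written, up to a constant, as $-\ln(S+\bar S)-\sum_I\ln(T^I+\bar T^I)$ with $S=(\Sigma_0+\Sigma_\pi)/2$. The superpotential $W_\pi(\Sigma_\pi)-W_0(\Sigma_0)=m(s_*+S)$ does not depend on $T$, so the model is of no-scale type. This accounts for (\ref{vac}) at lowest order in $m$.

Our solution does not conflict with \cite{BB}, which concerns pure gauged supergravity, since the running of $b$ and $V$ is essential here. It also lies outside the setting of \cite{LM}, because our walls are not invariant under the gauged shift and carry the modified tension (\ref{tau}).

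\section{Phenomenological consequences}

The value $S=1$ in (\ref{DG}) is a strong-coupling value. With general walls, a large $S$ and a small twist arise together. Take $\alpha_I=0$ and the superpotential of three-form flux and gaugino condensation \cite{DRSW},
\be
W=w+h\,e^{-aS}\ ,\qquad a>0\ ,\quad 0<|w|<|h|\ .
\ee
Equations (\ref{DW}) and (\ref{angles}) give
\be
w=-h(1+2as)e^{-aS}\ ,\qquad
\tan\theta=a\sqrt{2s}\,|h|\,e^{-as}\ ,\qquad
\tan\chi=2as\tan\theta\ .
\label{condensate}
\ee
The function $(1+2x)e^{-x}$ rises from $1$ until $x=1/2$ and then decreases to zero. There is thus a unique $s$. It has $2as>1$, so $\chi>\theta$ and the intersection is transverse. It grows like $a^{-1}\ln|h/w|$ for small $w$.

This makes precise the comparison of gaugino condensation with a Scherk-Schwarz twist \cite{AQ,Dudas}. The bulk spectrum of this wall is exactly that of a twist, but of one acting in $SU(2)\times Sp(1)$ and not in the R-symmetry alone. At weak coupling the second angle is the larger.

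Restoring the 5-d Planck mass, $M_{Pl}^2=M_5^3L$, and setting $t=M_5L$, we have
\be
m_{3/2}={\theta\over L}=\theta\,{M_{Pl}\over t^{3/2}}\ .
\label{m32}
\ee
The estimate $m_{3/2}\sim R_5^{-2}/M_{Pl}$ of \cite{DG}, where $R_5=t/M_{Pl}$, corresponds to $\theta\sim t^{-1/2}$. The quantized twists of \cite{Dudas} have $\theta$ of order one. In (\ref{condensate}), $\theta$ is exponentially small in the inverse gauge coupling.

The gravitino mass can also be computed in the warped vacuum (\ref{vac}). We return to $M_5=1$ and take $T$ real, so that the $SU(2)$ connection vanishes along the interval. The Rarita-Schwinger equation built from the derivative in (\ref{susy}) reduces, for transverse and $\gamma$-traceless modes, to
\be
\left(\gamma^\nu\partial_\nu+\gamma_5(\partial_y+A')+{1\over2}\bP\right)\psi_\mu=0\ .
\ee
For a mode of mass $|M|$, let the $\gamma_5=+1$ doublet point in the direction $(\cos\omega,\sin\omega)$, in the basis where $\bP$ is diagonal. With the boundary directions read from (\ref{tangent}),
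\be
\dot\omega={M\over b_0}\sqrt V\,e^{-cV}+{\alpha\over4V}\sin2\omega\ ,\qquad
\tan\omega={m_i\sqrt{2V}\over1+\sqrt2\,m_i\xi}\quad\mbox{at the end } i\ ,
\ee
where $m_\pi=-m_0=m/2$. This is the exact quantization condition.

To first order in $m$ it reads $d(\sqrt V\omega)/dr=MV/b_0$, so the lightest mode has $M=\sqrt2\,mb_0/T$. At the same order, $M_{Pl}^2=\int e^{2A}dy=s_*T/b_0$, and the moduli $t^I=\int b^Idy$ obey ${\cal N}(t)=s_*^2T^3/b_0^3$. Therefore
\be
m_{3/2}^2={2s_*m^2\over{\cal N}(t)}\,M_{Pl}^2\,\left(1+O(m^2)\right)\ ,
\ee
for arbitrary warping. This agrees with (\ref{angles}) and (\ref{m32}), and with the 4-d model above.

The vanishing of the cosmological constant is a classical statement. For $\alpha_I=0$, the one-loop bulk contribution follows from (\ref{spectrum}). A real bosonic tower with masses $|\beta+\pi\ell|/L$ contributes the standard Casimir energy $-3(64\pi^2L^4)^{-1}\sum_{p\geq1}p^{-5}\cos2p\beta$, and a fermionic one the opposite. The gravity and vector multiplets give $2(h_{(1,1)}+1)$ towers of each statistics, and each hypermultiplet gives two. The sum is
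\be
V_{1\mbox{\scriptsize -loop}}=-{3\over32\pi^2L^4}\sum_{p\geq1}{1-\cos2p\theta\over p^5}
\left(h_{(1,1)}+1-\sum_{a=1}^n\cos2p\chi_a\right).
\ee
For small angles it is proportional to $(h_{(2,1)}-h_{(1,1)})\,m_{3/2}^2/L^2$.

\section{Conclusions}

We have described supersymmetry breaking on the $M$-theory interval by two K\"ahler submanifolds of the hypermultiplet space. Without flux, the no-scale vacuum of (\ref{DG}) is their intersection point. It needs no isometry, it has a counterpart for every CY manifold and every corrected quaternionic metric, and its whole spectrum is given by $n+1$ angles.

With flux, in the models (\ref{class}), the vacuum survives when the two walls are twisted equally. The twist then changes the warp factor from $e^{6A}=V$ to
\be
e^{6A}=V\,e^{-2cV}\ ,
\ee
while the cosmological constant stays zero and the potential stays non-negative.

These are results in classical two-derivative 5-d supergravity. The walls are input data, as the twist is in \cite{DG}. We have not derived them from the 10-d gauge dynamics, nor imposed the quantization conditions which $M$-theory places on their parameters. The solution with flux uses the tree-level universal hypermultiplet and the factorization (\ref{class}), and we make no claim about flux with a general intersection form or a corrected metric. As in any no-scale model, the K\"ahler moduli remain to be fixed by quantum effects.

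\end{document}
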